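\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\eps=\varepsilon
\let\phi=\varphi
\let\p\partial
\let\lle=\preccurlyeq
\def\R{\mathbb R}
\def\XX{\mathcal X}
\def\LL{\mathcal L}
\def\CC{\mathcal C}
\def\SS{\mathfrak S}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\id{\mathrm{id}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Skies of non-smooth spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Events in a globally hyperbolic spacetime with a continuous metric are shown
to have skies in the completion of a Legendrian isotopy class, provided that
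the metric satisfies the Osgood condition in time. The order on these skies
is the causal order, and the Osgood condition is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The light rays of a smooth globally hyperbolic spacetime form a contact
manifold, and those passing through an event $x$ form a Legendrian sphere
$\SS_x$, the \emph{sky} of $x$. Chernov and Nemirovski \cite{CN1,CN2,CN3},
settling conjectures of Low and Nat\'ario--Tod \cite{NT}, showed that causality
can be recovered from the relation
$$
L\lle L',
$$
which means that there is a non-negative Legendrian isotopy from $L$ to $L'$.
In \cite{CN4} they introduced the \emph{interval topology} on Legendrians
and proposed to complete a spacetime by taking the closure of its set of skies.

All of this depends on the geodesic flow. Already for Lipschitz metrics, which
describe impulsive waves and thin shells, the geodesic equation is ill-posed and
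there is no manifold of light rays. We show that the skies survive nevertheless.
They belong to the \emph{completion} of the Legendrian isotopy class in a metric
inducing the interval topology.

Let $M$ be a connected manifold of dimension $n\ge2$. A \emph{split spacetime}
is $\XX=\R\times M$ with a continuous Lorentz metric $g$ such that $\p_t$ is
future timelike and the slices $\{t\}\times M$ are spacelike Cauchy surfaces.
Every globally hyperbolic spacetime with a continuous metric can be put in this
form \cite{BS}. Let $\LL$ be the Legendrian isotopy class of the fibre of
$ST^*M$, and let $\wt\LL$ be its universal cover. We work in either of two settings:
\begin{itemize}
\item[(i)] $\lle$ is a partial order on $\LL$, and $\CC:=\LL$. This is the case
if the universal cover of $M$ is non-compact \cite{CN2}.
\item[(ii)] $M$ is simply connected, and $\CC:=\wt\LL$. The lift of $\lle$ to
$\wt\LL$ is a partial order for every $M$ by \cite[Theorem~1.1]{CN3}.
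\end{itemize}
The universal cover of any split spacetime falls under (ii).

Fix a complete Riemannian metric on $M$ with cogeodesic flow $\tau_s$, and put
$$
\ell(L,L'):=\inf\{s\in\R\mid L\lle\tau_sL'\},\qquad
d(L,L'):=\max\{\ell(L,L'),\ell(L',L)\}.
$$
These functions were introduced by Nakamura \cite{Na} and Allais--Arlove
\cite{AA}, and $d$ induces the interval topology. Let $\wh\CC$ be the Hausdorff
completion of $(\CC,d)$. The function $\ell$ extends to it by continuity, and the
inequality $\ell\le0$ defines a partial order on $\wh\CC$.

We say that $g$ has \emph{modulus $\omega$ in time} if
$|g_{(t,q)}-g_{(s,q)}|\le C\omega(|t-s|)$ on each compact set, with $C$ depending
on the set. A modulus of continuity is \emph{Osgood} if
$\int_0^1dr/\omega(r)=\infty$.

\begin{mainthm}\label{A}
Let $(\XX,g)$ be a split spacetime with an Osgood modulus in time, and let $g_k$
be smooth metrics converging to $g$ locally uniformly.
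\begin{enumerate}
\item For every $x\in\XX$, the $g_k$-skies of $x$ converge to a point
$\SS_x\in\wh\CC$ which does not depend on the sequence $g_k$.
\item For all $x,y\in\XX$,
$$
x\le y\iff\ell(\SS_x,\SS_y)\le0,\qquad x\ll y\iff\ell(\SS_x,\SS_y)<0.
$$
\item The map $x\mapsto\SS_x$ is a topological embedding of $\XX$ into $\wh\CC$.
\end{enumerate}
If $M$ is closed, the same conclusions hold for a residual set of continuous
metrics in the topology of locally uniform convergence.
\end{mainthm}

The theorem covers all locally Lipschitz and log-Lipschitz metrics, and it asks
for nothing beyond continuity in the space variables. Its hypothesis cannot be
relaxed to any other concave modulus, in particular not to a H\"older one.

\begin{mainthm}\label{B}
Let $\omega$ be a concave modulus of continuity which is not Osgood. There are
a split spacetime $(\R\times\R^n,g)$ with modulus $\omega$ and smooth metrics
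$g_k\to g$ such that the $g_k$-skies of some event do not converge in $\wh\CC$.
\end{mainthm}

There are two applications to smooth metrics. The first is a rigidity theorem for
skies, valid for every $M$, although uniform convergence of metrics gives no
control of individual geodesics (Theorem~\ref{rigid}). The second is that a big
bang with expansion exponents less than one becomes a copy of $M$ in $\wh\CC$
(Theorem~\ref{bang}).

Several ingredients are borrowed. Completing in a spectral metric to accommodate
continuous Hamiltonians goes back to Humili\`ere \cite{Hu} in symplectic geometry.
There the estimate is linear in the $C^0$-norm and applies to all continuous
Hamiltonians. Theorem~\ref{B} shows that nothing similar holds here. The substitute
is a comparison of Legendrian flows after a change of time (Lemma~\ref{osgood}).
It is modelled on the deformation of causal curves used by Chru\'sciel and Grant
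\cite{CG} for Lipschitz metrics, and the example in Theorem~\ref{B} is a variant
of their bubbling spacetime.

The scope of the paper is limited in two respects. No new orderability theorem is
proved, and all contact rigidity is imported from \cite{CN2,CN3}. Also, the
threshold is sharp in terms of moduli of continuity, but we do not characterise
the individual metrics for which skies exist.

\subsection*{Organisation of the paper}
Section~\ref{order} collects the properties of the order that will be needed.
Theorem~\ref{A} is proved in Section~\ref{skies}. The last section contains the
proof of Theorem~\ref{B} and the two applications.

\subsection*{Conventions}
We write $x\le y$ if $x=y$ or there is a future-directed locally Lipschitz causal
curve from $x$ to $y$. We write $x\ll y$ if there is a future-directed piecewise
$C^1$ curve from $x$ to $y$ with all one-sided tangent vectors timelike. For
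$x=(t,q)$, put $x+s:=(t+s,q)$. Moduli of continuity are continuous,
non-decreasing, and vanish only at zero.

\section{The order metric}\label{order}

In this section $\CC$ is either $\wt\LL$, for an arbitrary $M$, or $\LL$ in
setting~(i). Thus $\lle$ is a partial order on $\CC$.

\subsection{Comparison of flows}
Contact Hamiltonians on $ST^*M$ are regarded as functions on $T^*M\setminus0$
that are positively homogeneous of degree one. Such a function $G$ generates the
vector field $X_G$ given by $\dot q=\p_pG$, $\dot p=-\p_qG$, and $p(\dot q)=G$.
For a smooth time-dependent $G$, define contactomorphisms $\psi^G_{a,b}$ by
$$
\psi^G_{a,a}=\id,\qquad \p_b\psi^G_{a,b}=d\psi^G_{a,b}\circ X_{G_b}.
$$
Equivalently, $a\mapsto\psi^G_{a,b}(z)$ is the trajectory of $-X_{G_a}$ passing
through $z$ at time $b$. These maps exist if $|\p_pG|$ is bounded, which will
always be the case. They act on $\CC$, and $\psi^G_{a,b}\psi^G_{b,c}=\psi^G_{a,c}$.
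For $G=|p|$ we have $\psi^G_{a,b}=\tau_{b-a}$.

For two such transformations, $f\lle h$ means that $fL\lle hL$ for all $L\in\CC$.
Contactomorphisms preserve the order, so this relation is invariant under
composition on either side.

\begin{lem}\label{compare}
Let $\theta$ be a smooth increasing function on $[a,b]$. If
$F_t\le\theta'(t)\,G_{\theta(t)}$ for $a\le t\le b$, then
$\psi^F_{a,b}\lle\psi^G_{\theta(a),\theta(b)}$.
\end{lem}

\begin{proof}
The transformation on the right is generated over $[a,b]$ by $\theta'G_\theta$.
Hence we may assume that $\theta(t)=t$. Put $f_s=\psi^F_{a,s}\psi^G_{s,b}$. Then
$$
\p_sf_s=d\psi^F_{a,s}\circ(X_{F_s}-X_{G_s})\circ\psi^G_{s,b}.
$$
As $s$ decreases from $b$ to $a$, the path $f_sL$ is therefore a non-negative
isotopy from $\psi^F_{a,b}L$ to $\psi^G_{a,b}L$.
\end{proof}

\begin{lem}\label{disjoint}
Let $L_s$ and $L'_s$, $s\in[0,1]$, be isotopies in $\CC$ such that the underlying
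Legendrians are disjoint for each $s$. Then $L_0\lle L'_0$ if and only if
$L_1\lle L'_1$.
\end{lem}

\begin{proof}
By the Legendrian isotopy extension theorem, one compactly supported contact
isotopy induces both paths.
\end{proof}

\subsection{Completion}
For small $r>0$ the Legendrians $L$ and $\tau_rL$ are disjoint. Since $\lle$ is a
partial order, it follows that
\begin{equation}\label{noloop}
\tau_sL\not\lle L\quad\text{for all }s>0.
\end{equation}
Any Legendrian isotopy becomes positive after composition with $\tau_{Cs}$ for
large $C$. Together with \eqref{noloop}, this shows that $\ell$ is finite and that
$\ell(L,L)=0$. Moreover,
$$
\ell(L,L'')\le\ell(L,L')+\ell(L',L''),\qquad
\ell(\tau_sL,L')=\ell(L,L')+s.
$$
Hence $d$ is a pseudo-metric, and $\ell$ is $1$-Lipschitz in each argument. Both
extend to $\wh\CC$. We shall often use that
$$
L\lle\tau_sL'\ \Longrightarrow\ \ell(L,L')\le s,\qquad
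\ell(L,L')<s\ \Longrightarrow\ L\lle\tau_sL'.
$$

\section{Skies}\label{skies}

We now assume (i) or (ii). The fibres $\Sigma_q=ST^*_qM$ then define a continuous
map $M\to\CC$. In setting (ii), this is a lift fixed once and for all.

\subsection{Cone Hamiltonians}
To a split spacetime we associate the function
$$
H_t(q,p):=\max\{-p(v)\mid \p_t+v\text{ is causal at }(t,q)\}.
$$
It is continuous, and it is convex, homogeneous and positive in $p\ne0$. Any
function with these properties will be called a \emph{cone Hamiltonian}. A curve
$(t,q(t))$ is $H$-causal if $H_t(q,p)+p(\dot q)\ge0$ for all $p$ and almost all
$t$. It is $H$-timelike if the inequality is strict for $p\neq0$.

A cone Hamiltonian is \emph{tame} if for every compact interval $J$ there is a
constant $c$ with
\begin{equation}\label{tame}
c^{-1}|p|\le H\le c|p|\quad\text{over }J\times M.
\end{equation}
Causal curves then have speed at most $c$. If $H$ is also smooth for $p\ne0$, then
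$|\p_pH|\le c$. Put
$$
\rho_J(G,H):=\sup|\log(G/H)|,
$$
where the supremum is taken over $J\times M$ and $p\ne0$.

Two standard consequences of convexity will be used.
\begin{itemize}
\item[(L)] If $G_k\to H$ locally uniformly, then a uniform limit of $G_k$-causal
curves is $H$-causal. In particular, by the Arzel\`a--Ascoli theorem, if $H$ is
tame, $\rho_J(G_k,H)\to0$, $x\le y_k$ for $G_k$ inside $J\times M$, and $y_k\to y$,
then $x\le y$ for $H$.
\item[(S)] If $G\le e^{-\delta}H$ with $\delta>0$, then the endpoints of a
non-constant $G$-causal curve are joined by a piecewise smooth $H$-timelike curve.
Indeed, one can replace short arcs by straight segments in coordinate charts.
\end{itemize}

For a smooth tame $G$, define
$$
\SS^G_{(t,q)}:=\psi^G_{0,t}\Sigma_q\in\CC.
$$
The trajectories of $-X_G$ project to $G$-causal curves. If $G$ comes from a Lorentz
metric, these curves are the null geodesics. So $\SS^G_x$ is the usual sky, the
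space of light rays being identified with $ST^*M$ by means of the slice $t=0$.

The next statement is due to Chernov and Nemirovski for Lorentz metrics
\cite[\S1.2]{CN3}. We repeat the argument in the form needed here.

\begin{prop}\label{smooth}
Let $G$ be a smooth tame cone Hamiltonian.
\begin{enumerate}
\item[(a)] If a piecewise smooth $G$-causal curve goes from $x$ to $y$, then
$\SS^G_x\lle\SS^G_y$.
\item[(b)] If $\SS^G_x\lle\SS^G_y$, then $x\le y$ for $G$.
\end{enumerate}
\end{prop}

\begin{proof}
The contact Hamiltonian of the isotopy $\psi^G_{0,t}\Sigma_{q(t)}$, pulled back to
$\Sigma_{q(t)}$, equals $G_t(q,p)+p(\dot q)$. This proves (a). It also shows that
skies move positively along the vertical lines $\R\times\{q\}$.

For (b), note that two events whose skies meet lie on one trajectory, and so are
causally related. Suppose that $\SS_x\lle\SS_y$ but $x\not\le y$. Let $y'$ be the
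point on the vertical line through $y$ with $t(y')=t(x)$. We claim that $y'\ne x$
and $\SS_x\lle\SS_{y'}$.

If $t(y)<t(x)$, then $\SS_x\lle\SS_y\lle\SS_{y'}$. The equality $y'=x$ would give a
non-constant non-negative loop in $\CC$. If $t(y)\ge t(x)$, then every point of
the vertical segment from $y$ to $y'$ is causally unrelated to $x$, and the claim
follows from Lemma~\ref{disjoint}.

Since $n\ge2$, the points $x$ and $y'$ can be interchanged by a path of pairs of
distinct points in their slice. Lemma~\ref{disjoint} gives $\SS_{y'}\lle\SS_x$.
Thus these two disjoint Legendrians are equal, which is absurd.
\end{proof}

\subsection{Stability and the Osgood condition}
A small delay of a light signal at one end of its path may be amplified on the way
to the other end. The following property says that this amplification is under
control, uniformly in the smoothing of the metric.

\begin{df}
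A tame cone Hamiltonian $H$ is \emph{stable} if for every compact interval $I$ and
every $\eps>0$ there are a compact interval $J\supset I$ and $\delta>0$ such that
\begin{equation}\label{stab}
\tau_\delta\,\psi^F_{a,b}\lle\psi^G_{a,b}\,\tau_\eps,\qquad
\psi^F_{a,b}\,\tau_\delta\lle\tau_\eps\,\psi^G_{a,b}
\end{equation}
for all $a,b\in I$ and all smooth cone Hamiltonians $F,G$ over $J\times M$ with
$\rho_J(F,H)<\delta$ and $\rho_J(G,H)<\delta$.
\end{df}

\begin{lem}\label{osgood}
Let $H$ be tame. Suppose that for every compact interval $J$ there is an Osgood
modulus $\omega$ such that $|\log(H_t/H_s)|\le\omega(|t-s|)$ for $s,t\in J$. Then
$H$ is stable.
\end{lem}

\begin{proof}
Let $J$ be the $1$-neighbourhood of $I$. Choose $c$ so that \eqref{tame} holds for
every Hamiltonian at $\rho_J$-distance at most one from $H$. Averaging
$\omega(\lambda r)$ over $\lambda\in[1,2]$ with a smooth weight, we may assume that
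$\omega$ is smooth for $r>0$. We may also assume that $\eps/c\le1$ and
$\omega(\eps/c)\le1/2$.

Consider the equation
\begin{equation}\label{ode}
u'=2\bigl(2\delta+\omega(u)\bigr).
\end{equation}
Its solution needs the time
$$
\int_{c\delta}^{\eps/c}\frac{dr}{4\delta+2\omega(r)}
$$
to grow from $c\delta$ to $\eps/c$. By the Osgood condition, this tends to infinity
as $\delta\to0$. Fix $\delta\le1/4$ so small that $c\delta<\eps/c$ and this time
exceeds the length of $J$.

Let $a\le b$. Take the solution of \eqref{ode} with $u(a-c\delta)=c\delta$ and put
$\theta(t)=t+u(t)$ on $[a-c\delta,b]$. Then $\theta(a-c\delta)=a$ and
$u\le\eps/c$. Since $1+2r\ge e^r$ for $r\in[0,1]$, we have
$\theta'\ge e^{2\delta+\omega(u)}$. Hence
\begin{equation}\label{key}
\theta'(t)\,G_{\theta(t)}\ \ge\ \theta'(t)\,e^{-\delta-\omega(u)}H_t\ \ge\
e^{\delta}H_t\ \ge\ F_t.
\end{equation}
Three applications of Lemma~\ref{compare} give
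$$
\tau_\delta\,\psi^F_{a,b}\ \lle\ \psi^F_{a-c\delta,\,b}\ \lle\
\psi^G_{a,\,b+u(b)}\ \lle\ \psi^G_{a,b}\,\tau_\eps.
$$
This is the first inequality in \eqref{stab}.

For the second one, solve $u'=-2(2\delta+\omega(u))$ backwards from
$u(b+c\delta)=c\delta$, and put $\theta(t)=t-u(t)$ on $[a,b+c\delta]$. Then
\eqref{key} holds again, and
$$
\psi^F_{a,b}\,\tau_\delta\ \lle\ \psi^F_{a,\,b+c\delta}\ \lle\
\psi^G_{a-u(a),\,b}\ \lle\ \tau_\eps\,\psi^G_{a,b}.
$$

It remains to treat $a>b$. Multiply either inequality in \eqref{stab} by
$\psi^G_{b,a}$ on the left and $\psi^F_{b,a}$ on the right, after moving to the form
in which both sides begin and end with these propagators. For instance,
$$
\tau_\delta\,\psi^F_{a,b}\lle\psi^G_{a,b}\,\tau_\eps
\iff
\psi^G_{b,a}\,\tau_\delta\lle\tau_\eps\,\psi^F_{b,a}.
$$
Multiplying by $\psi^F_{b,a}$ on the left and $\psi^G_{b,a}$ on the right, and then
moving the two $\tau$'s to the opposite sides, does not give the second inequality
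directly, so we invert it instead:
$$
\psi^F_{a,b}\,\tau_\delta\lle\tau_\eps\,\psi^G_{a,b}
\iff
\psi^G_{b,a}\,\tau_{-\eps}\lle\tau_{-\delta}\,\psi^F_{b,a}
\iff
\tau_\delta\,\psi^G_{b,a}\lle\psi^F_{b,a}\,\tau_\eps.
$$
In both cases the last inequality has been proved above, with $F$ and $G$
interchanged.
\end{proof}

\begin{prop}\label{main}
Let $H$ be stable. Let $G_k$ be smooth cone Hamiltonians such that, for every
compact interval $J$, they are defined over $J\times M$ for large $k$ and
$\rho_J(G_k,H)\to0$. Then $\SS^{G_k}_x$ converges to a point $\SS_x\in\wh\CC$
independent of the sequence. The map $x\mapsto\SS_x$ is continuous, and the
equivalences in Theorem~{\rm\ref{A}(2)} hold for $H$.
\end{prop}

\begin{proof}
Fix a compact interval $I$ containing $0$ and the times of the events under
consideration in its interior. Choose $c$ so that \eqref{tame} holds over $I$ for
all $G_k$ with $k$ large. We write $\psi^k$ and $\SS^k$ for the objects associated
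to $G_k$. Throughout, $\delta$ corresponds to $\eps$ as in \eqref{stab}.

\smallskip\noindent\emph{Convergence.}
The second inequality in \eqref{stab} gives $\SS^F_x\lle\tau_\eps\SS^G_x$. By
symmetry, $d(\SS^F_x,\SS^G_x)\le\eps$. So the sequence $\SS^k_x$ is Cauchy, and its
limit does not depend on the approximation.

\smallskip\noindent\emph{Continuity.}
Let $x=(t,q)$ and $y=(t',q')$, and let $r$ be the distance from $q$ to $q'$.
Proposition~\ref{smooth}(a) for the Hamiltonian $|p|$ shows that
$\Sigma_{q'}\lle\tau_r\Sigma_q$. Lemma~\ref{compare} shows that
$\psi^k_{t,t'}\lle\tau_{c|t-t'|}$. If $c|t-t'|+r\le\delta$ and $k$ is large, then
$$
\SS^k_y=\psi^k_{0,t}\psi^k_{t,t'}\Sigma_{q'}\ \lle\ \psi^k_{0,t}\tau_\delta\Sigma_q
\ \lle\ \tau_\eps\SS^k_x.
$$
By symmetry, $d(\SS_x,\SS_y)\le\eps$.

\smallskip\noindent\emph{Causality.}
For $y=(t,q)$, small $\eps$ and large $k$, the first inequality in \eqref{stab}
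gives
\begin{equation}\label{push}
\tau_\delta\SS^k_y\ \lle\ \psi^k_{0,t}\tau_\eps\Sigma_q\ \lle\ \SS^k_{y+c\eps}.
\end{equation}
Suppose that $\ell(\SS_x,\SS_y)\le0$. Then
$\SS^k_x\lle\tau_\delta\SS^k_y\lle\SS^k_{y+c\eps}$ for large $k$. By
Proposition~\ref{smooth}(b), $x\le y+c\eps$ for $G_k$. Letting $\eps\to0$ and
$k\to\infty$, we obtain $x\le y$ from (L).

Conversely, let $x\le y$. Choose $\delta_k\to0$ with $\delta_k>\rho_I(G_k,H)$. The
sequence $e^{\delta_k}G_k$ defines the same limiting skies. By (S) and
Proposition~\ref{smooth}(a), its skies of $x$ and $y$ are related by $\lle$. Hence
$\ell(\SS_x,\SS_y)\le0$.

\smallskip\noindent\emph{Chronology.}
If $x\ll y$, then $x\le y-s$ for some small $s>0$. Apply \eqref{push} at $y-s$ with
$\eps=s/c$ and pass to the limit. This gives $\ell(\SS_{y-s},\SS_y)\le-\delta$, and
so $\ell(\SS_x,\SS_y)<0$.

Conversely, let $\ell(\SS_x,\SS_y)<0$, so that $x\ne y$. For large $k$, the skies of
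$x$ and $y$ with respect to $e^{-\delta_k}G_k$ are related by $\lle$. By
Proposition~\ref{smooth}(b), there is an $e^{-\delta_k}G_k$-causal curve from $x$ to
$y$. Now (S) gives $x\ll y$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Let $H$ and $H^k$ be the cone Hamiltonians of $g$ and $g_k$. The latter is defined
over any given compact set when $k$ is large. If $M$ is not closed, $H$ need not be
tame, so we first localise.

Let $A=I\times A_0$, where $I\ni0$ is a compact interval and $A_0\subset M$ is
compact. There are a compact set $K\subset M$ and $\eta>0$ with the following
property: if $|\log(G/H)|\le\eta$ over $I\times K$, then every $G$-causal curve in
$I\times M$ that meets $A$ stays over the interior of $K$. Indeed, otherwise take
compact sets $K_j$ exhausting $M$, numbers $\eta_j\to0$, and curves from $A$ to
$I\times\p K_j$. Their speeds are uniformly bounded over each $K_i$. A diagonal
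argument and (L) then produce an $H$-causal curve that leaves every compact set in
finite time. This is impossible because the slices are Cauchy surfaces.

Choose a compactly supported function $\chi:M\to[0,1]$ equal to one near $K$, and
put
$$
H^\flat:=\chi H+(1-\chi)|p|,\qquad G_k:=\chi H^k+(1-\chi)|p|.
$$
The Hamiltonian $H^\flat$ is tame, and $\rho_J(G_k,H^\flat)\to0$ for every $J$. The
restriction of $\log H$ to the unit covectors is a smooth function of the
coefficients of $g$. Hence $H^\flat$ satisfies the hypothesis of
Lemma~\ref{osgood} and is stable.

By the choice of $K$, the relations $\le$ and $\ll$ between points of $A$ are the
same for $H$ and $H^\flat$. For large $k$, the $g_k$-light rays through a point
$x\in A$ reach the slice $t=0$ without leaving $I\times K$. So the $g_k$-sky of $x$
is well defined and equals $\SS^{G_k}_x$. Since $A$ is arbitrary,
Proposition~\ref{main} proves (1), (2), and the continuity of $x\mapsto\SS_x$.

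This map is injective by (2). Suppose that $\SS_{y_j}\to\SS_x$. For every $s>0$ we
have $\ell(\SS_{x-s},\SS_x)<0$ and $\ell(\SS_x,\SS_{x+s})<0$. These inequalities
persist with $y_j$ in place of $x$ when $j$ is large, so that
$x-s\le y_j\le x+s$. The causal diamonds between $x-s$ and $x+s$ shrink to $x$ as
$s\to0$, because the speed of causal curves is bounded near $x$. Thus $y_j\to x$,
which proves (3).

Finally, let $M$ be closed. Every continuous metric with $\p_t$ future timelike and
with spacelike slices is then split, and its Hamiltonian is tame. These metrics form
a $G_\delta$ subset of a Fr\'echet space, hence a Baire space. Let $\mathcal U_m$ be
the set of metrics for which \eqref{stab} holds with $I=[-m,m]$, $\eps=1/m$ and some
$J$ and $\delta$. This set is open: if $\delta$ works for $H$, then $\delta/2$ works
for every Hamiltonian at $\rho_J$-distance less than $\delta/2$ from $H$. It is dense
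because it contains all smooth metrics by Lemma~\ref{osgood}. Every metric in
$\bigcap_m\mathcal U_m$ is stable, and the preceding argument applies to it with
$\chi=1$. \qed

\begin{rem}
For closed $M$ and stable $H$, the light ray flow itself has a limit. By
\eqref{stab}, $d(L,L')<\delta$ implies
$d(\psi^F_{a,b}L,\psi^G_{a,b}L')\le\eps$. So the maps $\psi^{G_k}_{a,b}$ converge
uniformly to order-preserving homeomorphisms $\psi_{a,b}$ of $\wh\CC$ with
$\psi_{a,b}\psi_{b,c}=\psi_{a,c}$. They identify the skies defined by different
reference slices.
\end{rem}

\section{Sharpness and applications}

\subsection{Proof of Theorem~\ref{B}}
Replacing $\omega$ by $\min(\omega,1)$, we may assume that $\omega\le1$. On
$\R\times\R^n$, put
$$
u:=q_1-t,\qquad a(u):=1+\omega(|u|),\qquad g:=a(u)^2dt^2-|dq|^2.
$$
This is a split spacetime with $H=a(u)|p|$. It has modulus $\omega$ because a concave
modulus is subadditive. We use the Euclidean metric on $\R^n$ to define $\tau_s$.

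Choose smooth functions $a_k^\pm(u)$ converging uniformly to $a$ such that
$$
a_k^+\ge a+1/k,\qquad a_k^-\ge1/2,\qquad a_k^-(0)<1.
$$
Let $g_k^\pm$ be the corresponding metrics and $\SS^{k\pm}$ their skies. Put
$$
T:=\int_0^1\frac{dr}{\omega(r)}<\infty,\qquad
x:=(T,Te_1),\qquad y:=(0,-e_1).
$$
The equation $\dot u=\omega(|u|)$ has a solution going from $-1$ to $0$ in time $T$.
It defines a $g$-causal curve from $y$ to $x$. By (S) and
Proposition~\ref{smooth}(a),
$$
\Sigma_{-e_1}\lle\SS^{k+}_x.
$$

Suppose that $d(\SS^{k+}_x,\SS^{k-}_x)<1/4$. Then
$\tau_{-1/4}\Sigma_{-e_1}\lle\SS^{k-}_x$. Let $y':=(-1/2,-e_1)$. Since
$a_k^-\ge1/2$, Lemma~\ref{compare} gives
$\SS^{k-}_{y'}\lle\tau_{-1/4}\Sigma_{-e_1}$. By Proposition~\ref{smooth}(b), there is
a $g_k^-$-causal curve from $y'$ to $x$.

Along this curve, $u$ goes from $-1/2$ to $0$. But $\dot u\le a_k^-(u)-1<0$ whenever
$u$ is close to $0$, so this is impossible. Hence
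$d(\SS^{k+}_x,\SS^{k-}_x)\ge1/4$ for all $k$, and the sequence
$g_1^+,g_1^-,g_2^+,g_2^-,\dots$ has the required property. \qed

\subsection{Rigidity of skies}
In this subsection $M$ is arbitrary, and $d$ denotes the pseudo-metric on $\wt\LL$.
For $L,L'\in\LL$, let $\bar d(L,L')$ be the infimum of the distances between their
lifts. Deck transformations are isometries, so $\bar d$ is a pseudo-metric.

The next lemma follows Chekanov's dichotomy argument \cite{Ch}. Closely related
non-degeneracy results are proved in \cite{Na,AA}.

\begin{lem}\label{nondeg}
If $\bar d(L,L')=0$, then $L=L'$.
\end{lem}

\begin{proof}
Write $L\sim L'$ for $\bar d(L,L')=0$. Let $\phi$ be the end point of a compactly
supported contact isotopy. The flow $\phi\tau_s\phi^{-1}$ is generated by a
Hamiltonian bounded by $C|p|$. So $\phi$ is Lipschitz by Lemma~\ref{compare}, and it
preserves $\sim$. Therefore those $\phi$ for which $\phi L\sim L$ form a group
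$\Gamma$.

Suppose that $L\sim L'$ and $L\ne L'$. Then $\Gamma$ contains the stabilisers of $L$
and of $L'$. In particular, it contains all isotopies supported in a small ball about
a point of $L\setminus L'$. The stabiliser of $L$ is transitive on $L$. By
conjugation, we obtain open sets $B_1,\dots,B_m$ covering $L$ such that $\Gamma$
contains the isotopies supported in each of them.

Identify a neighbourhood of $L$ with a neighbourhood of the zero section in $J^1(L)$
so that $\tau_s$ is the vertical shift. Take a partition of unity $f_1,\dots,f_m$ on
$L$ subordinate to the sets $B_i$. For small $\delta>0$, the $1$-jet of
$\delta(f_1+\dots+f_i)$ is obtained from that of $\delta(f_1+\dots+f_{i-1})$ by an
isotopy supported in $B_i$. Hence $\tau_\delta L\sim L$.

Thus $L$ has lifts $L_0$ and $L_1$ with $d(L_1,\tau_\delta L_0)<\delta/2$. In
particular, $L_1\lle\tau_{2\delta}L_0$. If $\delta$ is small, then $\tau_sL$ is
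disjoint from $L$ for $0<s\le2\delta$. So $L_1\lle\tau_{\delta/4}L_0$ by
Lemma~\ref{disjoint}. It follows that
$$
\tau_\delta L_0\ \lle\ \tau_{\delta/2}L_1\ \lle\ \tau_{3\delta/4}L_0,
$$
which contradicts \eqref{noloop}.
\end{proof}

\begin{thm}\label{rigid}
Let $(\XX,g)$ be a smooth split spacetime with any Cauchy surface $M$, and let smooth
metrics $g_k$ converge to $g$ locally uniformly. If the $g_k$-skies of an event $x$
converge in the $C^1$-topology to a Legendrian $L$, then $L$ is the $g$-sky of $x$.
\end{thm}

\begin{proof}
Let $x=(t,q)$, and fix a lift of $\Sigma_q$ to $\wt\LL$. The localisation,
Lemma~\ref{osgood}, and the convergence part of Proposition~\ref{main} involve only
this one fibre, so they do not require $M$ to be simply connected. Comparing $g_k$
with the constant sequence $g$, we obtain $\bar d(\SS^k_x,\SS_x)\to0$.

For large $k$, the sky $\SS^k_x$ is the $1$-jet of a function $f_k$ on $L$, and
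$\bar d(\SS^k_x,L)\le\max|f_k|\to0$. Hence $L=\SS_x$ by Lemma~\ref{nondeg}.
\end{proof}

\begin{cor}
Let smooth Riemannian metrics $h_k$ on a closed manifold of dimension at least two
converge uniformly to a smooth metric $h$, and let $l_k\to l>0$. If all unit speed
$h_k$-geodesics from a point $q$ return to $q$ at time $l_k$, then all unit speed
$h$-geodesics from $q$ return to $q$ at time $l$. If the geodesic flow of each $h_k$
is $l_k$-periodic, then that of $h$ is $l$-periodic.
\end{cor}

\begin{proof}
After rescaling we have $l_k=l$. Apply Theorem~\ref{rigid} to the metrics $dt^2-h_k$
and the event $(l,q)$, whose skies are all equal to $\Sigma_q$. For the last
assertion, note that a co-orientation preserving contactomorphism of $ST^*M$ that
preserves every fibre is the identity.
\end{proof}

For the assertion about periodic flows, compare the spectral characterisations of
Besse and Zoll flows in \cite{GGM}.

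\subsection{Big bangs}
We return to the settings (i) and (ii). The completion proposed in \cite{CN4} adds to
a spacetime only those limits of skies that are smooth Legendrians. If all limits in
$\wh\CC$ are allowed, a one-sided bound on the expansion suffices to attach an initial
singularity. See \cite{FHS,BIL} for other boundary constructions.

\begin{thm}\label{bang}
Let $M$ be closed, and let $g=dt^2-h_t$ be a smooth metric on $(0,t_0)\times M$ such
that
$$
\p_th_t\le\frac{2\kappa}{t}\,h_t\quad\text{for some constant }\kappa<1.
$$
Then the map $x\mapsto\SS_x$, defined by any reference slice, extends to a topological
embedding of $[0,t_0)\times M$ into $\wh\CC$.
\end{thm}

\begin{proof}
Use $\eta=t^{1-\kappa}$ as the time coordinate. The cone Hamiltonian becomes
$H_\eta=(1-\kappa)^{-1}t^\kappa|p|_{h_t}$, and the hypothesis says that it is
non-decreasing in $\eta$. Let $\eta=\eta_1$ be the reference slice. Fix
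$\eta_2>\eta_1$ in the time interval, and choose $c$ with $H\le c|p|$ for
$\eta\le\eta_2$.

For small $0<s<s'$, Lemma~\ref{compare} applied to the shift by $s'-s$ gives
$$
\psi_{s,\eta_1}\ \lle\ \psi_{s',\,\eta_1+s'-s}\ \lle\ \psi_{s',\eta_1}\tau_{c(s'-s)}.
$$
Multiplying by $\psi_{\eta_1,s'}$ on the left and by $\psi_{\eta_1,s}$ on the right,
we obtain
$$
\SS_{(s,q)}\ \lle\ \SS_{(s',q)}\ \lle\ \tau_{c(s'-s)}\SS_{(s,q)}.
$$
So $\SS_{(s,q)}$ converges as $s\to0$, uniformly in $q$, and the limits $\SS_{(0,q)}$
define a continuous extension.

It remains to show that $\SS_{y_j}\to\SS_x$ implies $y_j\to x$ in the enlarged space.
This includes injectivity. Theorem~\ref{A} applies in the interior after a
reparametrisation of time.

First let $x=(0,q)$. For every small $s>0$,
$$
\ell(\SS_x,\SS_{(s,q)})\le\ell(\SS_{(s/2,q)},\SS_{(s,q)})<0.
$$
Hence $\ell(\SS_{y_j},\SS_{(s,q)})<0$ for large $j$. By Theorem~\ref{A}, each such
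$y_j$ lies in the closure of the past of $(s,q)$. So its time is at most $s$, and its
projection to $M$ is within distance $cs$ of $q$. Thus $y_j\to x$.

Now let $x$ be an interior point. Then $\ell(\SS_{x-s},\SS_{y_j})<0$ for a small $s>0$
and all large $j$. If such a $y_j$ were on the boundary, $x-s$ would precede interior
events of arbitrarily small time, which is impossible. So $y_j$ is interior for large
$j$, and $y_j\to x$ by Theorem~\ref{A}(3).
\end{proof}

\begin{exm}
The hypothesis holds for the Kasner metrics $h_t=\sum t^{2p_i}dq_i^2$ on a torus
whenever all $p_i<1$, and hence for every non-flat vacuum Kasner spacetime. Its
singularity is represented by an embedded torus in $\wh\CC$.
\end{exm}

\end{document}
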